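\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Cm}{\mathsf{Cm}}

\begin{document}

\title[The representation of finite Fregean algebras]{An elementary proof of the representation theorem for finite Fregean algebras with a Malcev term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S\l omczy\'{n}ska proved that a finite congruence orderable algebra with a Malcev term generates a Fregean variety with an equivalence term, and that its elements correspond to the hereditary sets of its completely meet irreducible congruences. We give a short proof of this theorem from first principles. Unary polynomials take the place of commutator theory, and the equivalence term is obtained as a consequence of the representation. The same method shows that the projectivity classes of any strongly Fregean algebra, each with a unit adjoined, are Boolean groups.
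\end{abstract}

\maketitle

\section{Introduction}

Fregean algebras, whose study goes back to Pigozzi \cite{Pig91}, abstract a familiar feature of classical and intuitionistic logic: formulas that follow from each other are interchangeable. An algebra $\A$ with a constant term $1$ is \textsl{congruence orderable} if distinct elements $a$ give distinct principal congruences $\Theta(1,a)$, and \textsl{$1$-regular} if distinct congruences $\alpha$ have distinct classes $1/\alpha$. It is \textsl{Fregean} if it has both properties. These words are applied to a class of algebras when they apply to all its members. Heyting algebras are Fregean, and so are their $\leftrightarrow$-subreducts, which are called \textsl{equivalential algebras} \cite{KabWro75}.

In \cite{Slo22} S\l omczy\'{n}ska studied Fregean algebras through the \textsl{prime intervals projectivity} (\textsl{PIP}) relation on their completely meet irreducible congruences. She showed that in a strongly Fregean algebra each PIP class, with a unit adjoined, is a Boolean group \cite[Theorem 13]{Slo22}. Her main theorem \cite[Theorem 33]{Slo22} concerns a finite congruence orderable algebra with a Malcev term. It says that such an algebra generates a Fregean variety with an equivalence term, and it identifies the elements of the algebra with the \textsl{hereditary} sets, which are defined by means of these groups. The case of equivalential algebras had been treated in \cite{Slo05}. Representations of this kind are used to construct free algebras, see \cite{Slo08}, \cite{PrzSlo22} and, in the congruence distributive setting, \cite{KowSlo26}.

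The proof in \cite{Slo22}, the only one known to us in this generality, draws on a good deal of earlier theory. The groups are obtained from the commutator theory of \cite{FreMcK87}, the condition (SC1) of \cite{IdzSlo01} and \cite[Theorem 2.3]{IdzSloWro09}, and a lattice computation that shortens chains of projectivities. The representation then uses a description of the congruences based on \cite[Lemma 22]{IdzSlo01}. It also uses two theorems of Idziak, S\l omczy\'{n}ska and Wro\'{n}ski \cite[Theorems 2.10 and 3.8]{IdzSloWro09}, which make the variety Fregean and provide the equivalence term.

The proof given here needs none of these results. It rests on three observations. First, projective intervals are collapsed by the same unary polynomials, and in our setting this quickly yields the group structure (Theorem \ref{Boolean}). Second, an element representing a given hereditary set can be built while descending a maximal chain of congruences, with at most one correction at each step (Proposition \ref{onto}). Third, this construction does not involve the equivalence term, so it can be applied in the free algebra on two generators to produce that term (Theorem \ref{main}).

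For the main theorem we assume only textbook facts about congruences, free algebras and modular lattices. Auxiliary statements that were known before are credited where they occur and are proved again. One further result, Gumm's characterization of congruence modular varieties, is quoted at the end of Section \ref{Fregean}. It serves only to obtain Theorem \ref{Boolean} for algebras without a Malcev term.

\section{The PIP relation and unary polynomials}

In this section $\A$ is an algebra whose congruence lattice $\Con(\A)$ is modular. This holds whenever $\A$ has a \textsl{Malcev term}, that is, a term $m$ satisfying $m(x,x,y)=y=m(y,x,x)$, because the congruences of $\A$ then permute.

Let $\Cm(\A)$ be the poset of completely meet irreducible congruences of $\A$. For $\mu\in\Cm(\A)$, let $\mu^{+}$ be the least congruence strictly above $\mu$. For $\alpha\in\Con(\A)$ put
\[
M(\alpha):=\{\mu\in\Cm(\A):\alpha\leq\mu\}.
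\]
By Birkhoff's theorem $\alpha=\bigwedge M(\alpha)$, so $\alpha\leq\beta$ if and only if $M(\beta)\subseteq M(\alpha)$.

We write $\alpha\prec\beta$, and call the interval $I[\alpha,\beta]$ \textsl{prime}, if $\beta$ covers $\alpha$. We write $I[\alpha,\beta]\nearrow I[\gamma,\delta]$ if $\beta\wedge\gamma=\alpha$ and $\beta\vee\gamma=\delta$. By modularity, two such intervals are isomorphic. \textsl{Projectivity} is the equivalence relation on intervals generated by $\nearrow$. For $\varphi,\psi\in\Cm(\A)$, the notation $\varphi\sim\psi$ means that $I[\varphi,\varphi^{+}]$ and $I[\psi,\psi^{+}]$ are projective. The classes of $\sim$ are the \textsl{PIP classes}.

\begin{lemma}
\label{layer}If $\alpha\prec\beta$, then $I[\alpha,\beta]\nearrow I[\mu,\mu^{+}]$ for every $\mu\in M(\alpha)\setminus M(\beta)$. In particular, the nonempty set $M(\alpha)\setminus M(\beta)$ lies in a single PIP class.
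\end{lemma}

\begin{proof}
From $\alpha\leq\beta\wedge\mu<\beta$ we get $\beta\wedge\mu=\alpha$. By modularity $\beta\vee\mu$ covers $\mu$, so it equals $\mu^{+}$.
\end{proof}

Unary polynomials act on pairs coordinatewise. For $\mu\in\Cm(\A)$ put
\[
K(\mu):=\{f:f\text{ is a unary polynomial of }\A\text{ and }f(\mu^{+})\subseteq\mu\}.
\]
The next fact is familiar from tame congruence theory \cite{HobMcK88}. In Bulatov's terminology \cite{Bul17}, it says that projective prime intervals cannot be separated.

\begin{lemma}
\label{collapse}If $\varphi\sim\psi$, then $K(\varphi)=K(\psi)$.
\end{lemma}

\begin{proof}
Let $I[\alpha,\beta]\nearrow I[\gamma,\delta]$ and let $f$ be a unary polynomial. If $f(\delta)\subseteq\gamma$, then $f(\beta)\subseteq\beta\wedge\gamma=\alpha$. If $f(\beta)\subseteq\alpha$, then $f$ maps both $\beta$ and $\gamma$ into $\gamma$, and hence it maps their join $\delta$ into $\gamma$. Apply this along a chain of intervals from $I[\varphi,\varphi^{+}]$ to $I[\psi,\psi^{+}]$.
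\end{proof}

\section{PIP classes in Fregean algebras\label{Fregean}}

From now on all algebras have a constant term $1$. Following \cite{Slo22}, we call $\A$ \textsl{strongly Fregean} if the class $\mathrm{H}(\A)$ of its homomorphic images is Fregean and the variety $\mathcal{V}(\A)$ it generates is congruence modular. By the correspondence theorem, $\mathrm{H}(\A)$ is congruence orderable exactly when
\begin{equation}
\alpha\vee\Theta(1,a)=\alpha\vee\Theta(1,b)\quad\Longleftrightarrow\quad(a,b)\in\alpha\tag{O}
\end{equation}
for all $\alpha\in\Con(\A)$ and $a,b\in A$. The implication from right to left holds in any algebra. Part (1) of the next lemma comes from \cite[Lemma 2.1]{IdzSloWro09}.

\begin{lemma}
\label{two}Let $\A$ be strongly Fregean and $\mu\in\Cm(\A)$. Then

\begin{enumerate}
\item $1/\mu^{+}$ consists of two $\mu$-classes, and every other $\mu^{+}$-class is a $\mu$-class;

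\item every unary polynomial $f\notin K(\mu)$ maps $\mu^{+}\setminus\mu$ into itself and satisfies $f(1)\in1/\mu^{+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that each pair $(a,b)\in\mu^{+}\setminus\mu$ has an entry in $1/\mu$. Otherwise both $\mu\vee\Theta(1,a)$ and $\mu\vee\Theta(1,b)$ contain $\mu^{+}$, and hence $(a,b)$. They are therefore equal, contrary to (O).

(2) By (1), modulo $\mu$ and up to the order of its entries there is only one pair in $\mu^{+}\setminus\mu$. Since $f$ keeps some pair of this set outside $\mu$, it keeps all of them outside $\mu$. Taking such a pair of the form $(1,c)$, we get $(f(1),f(c))\in\mu^{+}\setminus\mu$, so $f(1)\in1/\mu^{+}$ by (1).
\end{proof}

The following statement was previously derived from (SC1), see \cite[Lemma 21]{IdzSlo01} and \cite[Lemma 4]{Slo22}. We first prove it for algebras with a Malcev term, which is all that Theorem \ref{main} requires. The general case is proved at the end of the section.

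\begin{lemma}
\label{cover}Let $\A$ be strongly Fregean. If $\varphi\sim\psi$, then $\varphi^{+}=\psi^{+}$.
\end{lemma}

\begin{proof}[Proof when $\A$ has a Malcev term $m$]
By Lemma \ref{collapse} and $1$-regularity, it is enough to check that for $\mu\in\Cm(\A)$
\[
1/\mu^{+}=\{f(1):f\text{ is a unary polynomial, }f\notin K(\mu)\}.
\]
Lemma \ref{two}(2) gives the inclusion $\supseteq$. Let $a\in1/\mu^{+}$. If $a\in1/\mu$, take $f(x):=m(x,1,a)$, which is the identity modulo $\mu$. If $a\notin1/\mu$, take $f(x):=m(1,x,a)$, which interchanges $1$ and $a$. In both cases $f\notin K(\mu)$ and $f(1)=a$.
\end{proof}

Thus all members of a PIP class $U$ have the same cover $\sigma$, which we call the \textsl{cover of} $U$. Put $\overline{U}:=U\cup\{\sigma\}$. For $\varphi,\psi\subseteq\sigma$ let
\[
\varphi\bullet\psi:=\sigma\setminus(\varphi\div\psi),
\]
where $\div$ is the symmetric difference. So $\varphi\bullet\psi$ consists of the pairs of $\sigma$ that lie in both or in neither of $\varphi$ and $\psi$.

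\begin{theorem}[{\cite[Theorem 13]{Slo22}}]
\label{Boolean}For every PIP class $U$ of a strongly Fregean algebra $\A$, the operation $\bullet$ makes $\overline{U}$ a Boolean group.
\end{theorem}

\begin{proof}
Let $\sigma$ be the cover of $U$. The set of all subsets of $\sigma$ is a Boolean group under $\bullet$, with unit $\sigma$. So we need only show that $\gamma:=\varphi\bullet\psi$ belongs to $U$ for distinct $\varphi,\psi\in U$.

Colour each element of $1/\sigma$ by the parity of the number of the sets $1/\varphi$, $1/\psi$ that contain it. By Lemma \ref{two}(1), two elements of $1/\sigma$ are $\gamma$-related exactly when they have the same colour, while outside $1/\sigma$ the relations $\gamma$ and $\sigma$ agree. Hence $\gamma$ is an equivalence relation, obtained from $\sigma$ by cutting one class into at most two parts.

Let $f$ be a unary polynomial. If $f\in K(\varphi)=K(\psi)$, then $f(\gamma)\subseteq\varphi\cap\psi\subseteq\gamma$. Otherwise, by Lemma \ref{two}(2), $f$ preserves $(\sigma\setminus\varphi)\cap(\sigma\setminus\psi)$. It also preserves $\varphi\cap\psi$, and $\gamma$ is the union of these two sets. Thus $\gamma$ is a congruence.

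As $\varphi$ and $\psi$ are distinct lower covers of $\sigma$, modularity gives $\varphi\wedge\gamma=\varphi\wedge\psi\prec\varphi$. In particular there is $\mu\in M(\gamma)\setminus M(\varphi)$. Both $\mu$ and $\psi$ belong to $M(\varphi\wedge\psi)\setminus M(\varphi)$, so $\mu\in U$ by Lemma \ref{layer}. Now $\gamma\leq\mu<\sigma$, and the description of the classes of $\gamma$ forces $\gamma=\mu$.
\end{proof}

The rest of this section is not needed for Theorem \ref{main}. Gumm \cite{Gum81} proved that every congruence modular variety has ternary terms $d_{0},\ldots,d_{n},p$ satisfying
\begin{gather*}
d_{0}(x,y,z)=x,\qquad d_{i}(x,y,x)=x\quad\text{for all }i\leq n,\\
d_{i}(x,y,y)=d_{i+1}(x,y,y)\quad\text{for even }i<n,\\
d_{i}(x,x,y)=d_{i+1}(x,x,y)\quad\text{for odd }i<n,\\
d_{n}(x,y,y)=p(x,y,y),\qquad p(x,x,y)=y.
\end{gather*}
We use them in a term condition argument of the kind that underlies \cite{FreMcK87}.

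\begin{proof}[Proof of Lemma \ref{cover} in general]
If $I[\alpha,\beta]\nearrow I[\gamma,\delta]$ are prime intervals, then $M(\gamma)\setminus M(\delta)$ is a nonempty subset of $M(\alpha)\setminus M(\beta)$. Moreover, $M(\mu)\setminus M(\mu^{+})=\{\mu\}$ for $\mu\in\Cm(\A)$. So it suffices to prove that $\varphi^{+}=\psi^{+}$ for distinct $\varphi,\psi\in M(\alpha)\setminus M(\beta)$, where $\alpha\prec\beta$.

Put $\theta:=\varphi\vee\psi$. By Lemma \ref{layer}, $\psi<\varphi$ would give $\beta\leq\psi^{+}\leq\varphi$, which is false. Hence $\theta\geq\varphi^{+}\geq\beta$. By $1$-regularity we can choose $c$ with $(1,c)\in\beta\setminus\alpha$. For a binary polynomial $g$ and $y\in A$ consider the condition
\begin{equation}
(g(1,y),g(c,y))\in\alpha.\tag{$\ast$}
\end{equation}
This pair always lies in $\beta$, and $\beta\wedge\varphi=\alpha=\beta\wedge\psi$, so $\alpha$ may be replaced in $(\ast)$ by either $\varphi$ or $\psi$. Consequently, for fixed $g$, the truth of $(\ast)$ depends only on $y/\theta$.

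For $g(x,y):=d_{i}(c,x,y)$ the condition holds at $y=c$, and hence at $y=1$. That is, $(d_{i}(c,1,1),d_{i}(c,c,1))\in\alpha$ for all $i$. Gumm's identities now give
\[
c=d_{0}(c,1,1)\equiv d_{1}(c,1,1)\equiv\cdots\equiv d_{n}(c,1,1)=p(c,1,1)\pmod{\alpha}.
\]
So for $g(x,y):=p(x,1,y)$ the condition fails at $y=1$, and hence at every $a\in1/\theta$. This means that $(a,p(c,1,a))\in\beta\setminus\alpha\subseteq\varphi^{+}\setminus\varphi$, and Lemma \ref{two}(1) yields $a\in1/\varphi^{+}$. By $1$-regularity $\theta=\varphi^{+}$, and by symmetry $\theta=\psi^{+}$.
\end{proof}

\section{Representation by hereditary sets}

The upward closed subsets of $\Cm(\A)$ form a Heyting algebra $Up(\Cm(\A))$, whose equivalence operation is
\[
S\leftrightarrow T=\{\mu\in\Cm(\A):S\cap M(\mu)=T\cap M(\mu)\}.
\]
For $a\in A$ we write $M(a):=M(\Theta(1,a))=\{\mu\in\Cm(\A):(1,a)\in\mu\}$.

\begin{definition}
Let $\A$ be strongly Fregean. A set $Z\in Up(\Cm(\A))$ is \emph{hereditary} if, for every PIP class $U$ whose cover $\sigma$ satisfies $M(\sigma)\subseteq Z$, the set $(Z\cap U)\cup\{\sigma\}$ is the kernel of a homomorphism $(\overline{U},\bullet)\rightarrow\mathbb{Z}_{2}$. The family of hereditary sets is denoted by $\mathcal{H}(\A)$.
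\end{definition}

This is \cite[Definition 24]{Slo22}: the set $M(\sigma)$ is called $U^{+}$ there, and the kernels in question are $\overline{U}$ and its hyperplanes. The next lemma combines Propositions 20 and 27 of that paper.

\begin{lemma}
\label{principal}Let $\A$ be strongly Fregean and $a,b\in A$. Then $M(\Theta(a,b))$ is hereditary and equals $M(a)\leftrightarrow M(b)$.
\end{lemma}

\begin{proof}
Let $U$ be a PIP class with cover $\sigma$. If $M(\sigma)\subseteq M(\Theta(a,b))$, then $(a,b)\in\sigma$, and the required homomorphism sends $\varphi\in\overline{U}$ to $0$ exactly when $(a,b)\in\varphi$. Next, $\mu\in M(a)\leftrightarrow M(b)$ says that $M(\mu\vee\Theta(1,a))=M(\mu\vee\Theta(1,b))$. By (O) this is equivalent to $(a,b)\in\mu$.
\end{proof}

\begin{proposition}
\label{onto}Let $\A$ be a finite strongly Fregean algebra with a Malcev term. Then every $Z\in\mathcal{H}(\A)$ equals $M(a)$ for some $a\in A$.
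\end{proposition}

\begin{proof}
We descend a maximal chain of $\Con(\A)$ and find, for each of its members $\beta$, an element $a$ such that $M(a)$ and $Z$ agree on $M(\beta)$. At the top $M(\beta)$ is empty, so any $a$ will do. At the bottom $M(\beta)=\Cm(\A)$, and we obtain the assertion.

Suppose that $M(a)$ and $Z$ agree on $M(\beta)$, and let $\alpha\prec\beta$. We have to extend the agreement to $D:=M(\alpha)\setminus M(\beta)$. In doing so we may move $a$ within $a/\beta$, as this does not change $M(a)\cap M(\beta)$. Fix $\mu\in D$, and let $U$ be its PIP class, with cover $\sigma$. By Lemma \ref{layer}, $D\subseteq U$ and $\sigma=\beta\vee\mu$. Hence $M(\sigma)\subseteq M(\beta)$, and so
\[
M(\sigma)\subseteq Z\quad\Longleftrightarrow\quad M(\sigma)\subseteq M(a)\quad\Longleftrightarrow\quad a\in1/\sigma.
\]
An upward closed set that meets $U$ contains $M(\sigma)$. So if these conditions fail, then both $Z$ and $M(a)$ are disjoint from $D$, and we are done.

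Suppose that they hold. By permutability $\sigma=\beta\circ\mu$, so $a/\beta$ meets both $\mu$-classes contained in $1/\sigma$. We can therefore move $a$ so that $M(a)$ and $Z$ agree at $\mu$. Both sets are hereditary and contain $M(\sigma)$, so they determine two homomorphisms $\overline{U}\rightarrow\mathbb{Z}_{2}$, which coincide at $\mu$ and on $U\cap M(\beta)$. Let $\nu\in D\setminus\{\mu\}$. Since $\beta\wedge\mu=\alpha=\beta\wedge\nu$, each pair of $\beta$ lies in both or in neither of $\mu$ and $\nu$. Thus $\mu\bullet\nu\in U\cap M(\beta)$. It follows that the two homomorphisms coincide at $\nu=\mu\bullet(\mu\bullet\nu)$, so $M(a)$ and $Z$ agree on $D$.
\end{proof}

To apply this proposition to a free algebra, we need to know that the whole variety is Fregean. In the proof below, the minimality argument is a shortened form of the one in \cite[Proposition 31]{Slo22}. The last step is a special case of the known fact that orderable subtractive varieties are $1$-regular, see \cite{Agl01} and \cite{KowSlo26}. We shall use twice that homomorphisms preserve equalities of principal congruences: for $h:\B\rightarrow\mathbf{C}$,
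\begin{equation}
\Theta_{\B}(a,b)=\Theta_{\B}(c,d)\quad\Longrightarrow\quad\Theta_{\mathbf{C}}(ha,hb)=\Theta_{\mathbf{C}}(hc,hd).\tag{P}
\end{equation}
This holds because the preimage of a congruence is a congruence.

\begin{lemma}
\label{variety}Let $\A$ be a finite congruence orderable algebra with a Malcev term $m$. Then $\mathcal{V}(\A)$ is Fregean.
\end{lemma}

\begin{proof}
Let $\B$ be a subalgebra of a finite power of $\A$. Applying (P) to the projections, we see that $\B$ is congruence orderable. To verify (O) in $\B$, suppose that $\alpha\vee\Theta(1,a)=\alpha\vee\Theta(1,b)$. We may interchange $a$ and $b$ and move them within their $\alpha$-classes. As $\B$ is finite, we may therefore assume that $\Theta(1,a)$ is minimal among the congruences $\Theta(1,c)$ with $c\in a/\alpha\cup b/\alpha$. By permutability there is $c\in b/\alpha$ with $(1,c)\in\Theta(1,a)$. Minimality gives $\Theta(1,c)=\Theta(1,a)$, so $a=c\in b/\alpha$.

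Every finitely generated member of $\mathcal{V}(\A)$ is a homomorphic image of such a $\B$, and is thus congruence orderable. An equality $\Theta(1,a)=\Theta(1,b)$ in any algebra already holds in some finitely generated subalgebra containing $a$ and $b$. Hence all of $\mathcal{V}(\A)$ is congruence orderable, and all its members satisfy (O).

Finally, let $\alpha,\beta$ be congruences of a member of $\mathcal{V}(\A)$ with $1/\alpha=1/\beta$, and let $(a,b)\in\alpha$. The element $m(b,a,1)$ lies in $1/\alpha=1/\beta$ and is congruent to $b$ modulo $\Theta(1,a)$. So $(1,b)\in\beta\vee\Theta(1,a)$, and likewise $(1,a)\in\beta\vee\Theta(1,b)$. By (O), $(a,b)\in\beta$. Thus $\alpha\leq\beta$, and by symmetry $\alpha=\beta$.
\end{proof}

\begin{theorem}[{\cite[Theorem 33]{Slo22}}]
\label{main}Let $\A$ be a finite algebra that has a Malcev term and is congruence orderable with respect to a constant term $1$. Then

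\begin{enumerate}
\item $\mathcal{V}(\A)$ is Fregean, and there is a binary term $e$ such that, for every $\B\in\mathcal{V}(\A)$, the algebra $(B,e)$ is equivalential and
\[
\Theta_{\B}(a,b)=\Theta_{\B}(1,e(a,b))\quad\text{for all }a,b\in B;
\]

\item $(\mathcal{H}(\A),\leftrightarrow)$ is an equivalential algebra, and $a\mapsto M(a)$ is an isomorphism of $(A,e)$ onto it.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{variety}, $\mathcal{V}(\A)$ is Fregean. Since it has a Malcev term, all its members are strongly Fregean. Its free algebra $\mathbf{F}$ on two generators $x,y$ is finite, so Lemma \ref{principal} and Proposition \ref{onto} provide an element $e(x,y)\in F$ with $M(e(x,y))=M(\Theta_{\mathbf{F}}(x,y))$. In other words,
\[
\Theta_{\mathbf{F}}(x,y)=\Theta_{\mathbf{F}}(1,e(x,y)).
\]
By (P), the same equality holds for any elements $a,b$ of any $\B\in\mathcal{V}(\A)$. Lemma \ref{principal} now gives
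\[
M(e(a,b))=M(a)\leftrightarrow M(b).
\]
The map $a\mapsto M(a)$ is injective by congruence orderability. It therefore embeds $(B,e)$ into the $\leftrightarrow$-reduct of the Heyting algebra $Up(\Cm(\B))$, and so $(B,e)$ is an equivalential algebra.

(2) For $\B=\A$ the image of this embedding is $\mathcal{H}(\A)$, by Lemma \ref{principal} and Proposition \ref{onto}.
\end{proof}

\end{document}
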